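\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TW}{\widetilde{W}}
\newcommand{\TF}{\widetilde{F}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
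\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hankel forms and Fano hosts of curves over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category of every smooth projective curve over an
arbitrary field embeds into the derived category of a smooth Fano variety over
the same field. The Fano variety is an explicit quotient of the closure of a
space of Hankel forms in a Grassmannian. The construction works in families,
including mixed characteristic, and covers all symmetric powers and all Picard
torsors of the curve.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

A smooth projective variety $Y$ is called a \emph{Fano visitor} if there is a
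fully faithful functor $\Db(Y)\to\Db(X)$ with $X$ a smooth Fano variety. Such an
$X$ is a \emph{Fano host} of $Y$. In 2011 Bondal asked whether every smooth
projective variety has a host. The first example is older than the question:
by Bondal and Orlov \cite{BO}, a complex hyperelliptic curve is hosted by an
intersection of two quadrics. Plane curves were treated by Bernardara, Bolognesi
and Faenzi \cite{BBF}, and all complete intersections by Kiem, Kim, Lee and Lee
\cite{KKLL}. See \cite{Tu} for a recent account. For complex curves the answer
is known.

\begin{theo}[\cite{N,FK}]\label{known}
Let $C$ be a smooth complex projective curve of genus at least $2$. Then
$\Db(C)$ embeds into the derived category of the moduli space of stable rank $2$
bundles on $C$ with a fixed determinant of odd degree.
\end{theo}

Fonarev and Kuznetsov proved this for a general curve and Narasimhan for all
curves. Higher rank versions are in \cite{BM,LM}. These are results in
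characteristic zero, and they give nothing in genus one. Over a nonclosed field,
moreover, a curve may have no line bundle of odd degree, and a curve of genus
one may have no line bundle of small positive degree, so that it is not a plane
cubic.

In this paper we answer Bondal's question for curves over every field. All
curves below are smooth, projective and geometrically connected.

\begin{theo}\label{intro}
Let $C$ be a curve of any genus over any field $k$. Then $C$ has a Fano host
over $k$ which is $k$-rational and has geometric Picard number $2$. The same is
true for every symmetric power of $C$ and for every Picard torsor
$\Pic^d_{C/k}$.
\end{theo}

The host is built as follows. Take a line bundle $A$ of large degree on $C$ and
put $U=H^0(A)$ and $V=H^0(A^2)^\vee$. A functional $\xi\in V$ defines the
\emph{Hankel form} $h_\xi(x,x')=\xi(xx')$ on $U$. Its graph is a subspace of
$U\oplus U^\vee$. Let $W$ be the closure of the set of these graphs in the
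Grassmannian. The multiplicative group acts on $W$ by rescaling $\xi$. We show
that a large invariant open subset of $W$ is smooth, and that the fixed
components in it are the symmetric powers of $C$. The host is the anticanonical
quotient of $W$, or of $W\times\Aff^1$ if $\dim V$ is divisible by $3$.

The closest earlier work is that of Bertram \cite{Be} and Thaddeus \cite{Th1}.
Over $\CC$, in genus at least $2$, Thaddeus used stable pairs to construct a
sequence of flips of the blowup of $\PP(V)$ along $C$. Their centres are
projective bundles over the symmetric powers of $C$. His description of the
ample cones shows that for suitable degrees one of the models is Fano, and the
derived categories of the models are studied in \cite{TT}. Our quotients of $W$
are modelled on these spaces. The idea of obtaining such flips from a torus
action on a Grassmannian is also due to Thaddeus \cite{Th2}. The comparison of
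derived categories is the window method of \cite{Se,HL,BFK}. What we add is a
system of explicit charts on $W$. It proves smoothness over any base, without
moduli of vector bundles and without vanishing theorems.

Let us be precise about the scope of the result. We do not settle Bondal's
question in dimension two or more, and we claim no new visitors over $\CC$.
In characteristic zero and genus at least $2$, a host over $k$ should also be
obtainable from the works above by descent. As far as we know, the theorem is
new in positive characteristic and for genus one curves of arbitrary index.

Since the construction depends only on the pair $(C,A)$, we carry it out for
families. As a result, a curve of genus at least $2$ over a number field has a
host with good reduction wherever the curve has good reduction. Likewise, the
universal curve of genus $g\ge2$ has a smooth family of hosts over the moduli
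stack $\mathcal{M}_g$, defined over $\ZZ$.

The paper is arranged as follows. Section~1 fixes the notation and states
theorem~\ref{main}, the precise form of the result. Section~2 proves the window
lemma in the generality we need. Section~3 describes the geometry of $W$, and
section~4 deduces the main theorem. Section~5 contains examples and the proof of
theorem~\ref{intro}. Appendix~A describes Hankel forms with a large kernel.

\section{Statement of results}

We start from the following \textbf{data}:
\begin{enumerate}
\renewcommand{\labelenumi}{(D.\theenumi)}
\item a separated, integral, regular, excellent noetherian scheme $S$ of finite
dimension, for example the spectrum of a field;
\item a smooth projective family $f:C\to S$ of curves of genus $g\ge0$;
\item a line bundle $A$ on $C$ of degree $a$ on the fibers, and a number
$\eps\in\{0,1\}$.
\end{enumerate}
We impose two \textbf{conditions}:
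\begin{enumerate}
\renewcommand{\labelenumi}{(C.\theenumi)}
\item $a\ge 8g+5$;
\item the number $m:=2a-g+1+\eps$ is not divisible by $3$.
\end{enumerate}
The first can be achieved by taking a power of a relatively ample line bundle,
and the second by choosing $\eps$. We write
\begin{itemize}
\item $U=f_*A$, a vector bundle of rank $u=a-g+1$;
\item $V=(f_*A^2)^\vee$, a vector bundle of rank $v=2a-g+1$;
\item $C_n$ for the scheme of relative effective divisors of degree $n$ on $C$,
that is, the $n$-th symmetric power; thus $C_0=S$ and $C_1=C$;
\item $r=\lfloor m/3\rfloor$;
\item $G=\Gr_S(u,U\oplus U^\vee)$, with Pl\"ucker line bundle $\CO(1)$.
\end{itemize}
Note that $r\ge3$. Since $3r\le m-1\le 2a-g+1$, we have $3(u-r)\ge a-2g+2$, and
(C.1) gives
\begin{equation}\label{room}
u-r\ge 2g+3,\qquad\text{equivalently}\qquad a-r\ge 3g+2.
\end{equation}

The torus $T=\mathbb{G}_m$ acts on $G$ by $t\cdot(x,\lambda)=(x,t\lambda)$, where
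$x\in U$ and $\lambda\in U^\vee$. We denote by $\chi$ the trivial line bundle on
which $T$ acts with weight $1$. The multiplication $U\otimes U\to f_*A^2$ is
surjective by corollary~\ref{mult}. Hence $\xi\mapsto h_\xi$ identifies $V$ with
a subbundle of $\Hom(U,U^\vee)$, and the latter is an open subset of $G$.
The \emph{Hankel variety} $W\subset G$ is the closure of $V$ with the reduced
structure. It is integral and $T$-invariant. Let $T$ act on $\Aff^\eps$ with
weight $1$, and define
$$
\CL=\CO(3)\otimes\chi^m,\qquad X=(W\times\Aff^\eps)/\!\!/_{\CL}\,T .
$$

\begin{theorem}\label{main}
Assume {\rm(C.1)} and {\rm(C.2)}. Then

\noindent $1)$ $X$ is smooth and projective over $S$ of relative dimension
$m-1$, and it is birational to $\PP_S(V\oplus\CO^\eps)$ over $S$. Its geometric
fibers are Fano varieties of Picard number $2$.

\noindent $2)$ There is a semiorthogonal decomposition
$$
\Db(X)=\big\langle
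\underbrace{\Db(C_r),\dots,\Db(C_r)}_{m-3r},\ \dots,\
\underbrace{\Db(C),\dots,\Db(C)}_{m-3},\
\underbrace{\Db(S),\dots,\Db(S)}_{m}\big\rangle,
$$
in which $\Db(C_n)$ occurs $m-3n>0$ times for each $0\le n\le r$.
\end{theorem}

The \emph{level} of a $T$-fixed subspace $U'\oplus I\subset U\oplus U^\vee$ is
$\dim I$. The proof has four steps.

\begin{description}
\item[Step 1] For $n\le r$ we map a vector bundle over $C_n$ to $W$ so that the
zero section goes to fixed points of level $n$ (subsection~\ref{charts}).
\item[Step 2] We show that slices of these bundles are \'etale charts, and that
there are no other fixed points of level at most $r$
(subsection~\ref{smoothness}).
\item[Step 3] The anticanonical bundle of $W\times\Aff^\eps$ then has weight
$m-3n$ at level $n$. This identifies it with $\CL$ and proves part 1)
(subsection~\ref{quotient}).
\item[Step 4] We pass from $\PP_S(V\oplus\CO^\eps)$ to $X$ by crossing the levels
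$1,\dots,r$. Each crossing enlarges the derived category because $m-3n>0$
(subsection~\ref{crossing}).
\end{description}

\section{Homological background}

The results of this section are a special case of the theorems of
\cite{HL,BFK}. We include proofs because we work over an arbitrary $S$.

Let $Z$ be a smooth $S$-scheme with an action of $T$ and an equivariant
relatively ample line bundle. We write $\Db_T(Z)$ for the bounded equivariant
derived category. As $Z$ is regular, all its objects are perfect. All functors
are derived. Suppose that we are given closed subschemes
$$
F\subset N\stackrel{i}{\longrightarrow}Z,
$$
smooth over $S$, with the following properties:
\begin{itemize}
\item $T$ acts trivially on $F$;
\item $N$ is the total space of a vector bundle $\pi:N\to F$ with zero section
$F$, and $T$ acts on its fibers with weight $1$;
\item the normal bundle $\CN$ of $N$ in $Z$ has rank $c\ge1$, and $\CN|_F$ has
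weight $-1$.
\end{itemize}
The restriction to $F$ of an equivariant complex $\CF$ splits into weight
components $\CF_w\in\Db(F)$. The $w$ with $\CF_w\ne0$ are the \emph{weights} of
$\CF$. Let $\CG[w,w']\subset\Db_T(Z)$ be the subcategory of objects with weights
in $[w,w']$.

\begin{lemma}\label{top}
Let $\CH\in\Db_T(N)$ have weights at most $w$. Then $\pi_*\CH$ has no components
of weight greater than $w$, and its component of weight $w$ maps isomorphically
to $\CH_w$. In particular $R\Gamma(N,\CH)^T=0$ if $w<0$.
\end{lemma}

\begin{proof}
Linear functions on the fibers of $\pi$ have weight $-1$, so the weights
occurring in $\pi_*\CH$ are bounded above. By the Koszul resolution of the zero
section, $\CH|_F$ is an iterated extension of the complexes
$\pi_*\CH\otimes\Lambda^pN^\vee[p]$. The factor $\Lambda^pN^\vee$ has weight
$-p$. Hence $\pi_*\CH\to\CH|_F$ is an isomorphism in the highest weight of
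$\pi_*\CH$ and in all greater weights.
\end{proof}

\begin{proposition}\label{window}
$(i)$ The functor $E\mapsto i_*\pi^*(E\otimes\chi^w)$ from $\Db(F)$ to
$\Db_T(Z)$ is fully faithful. Its image $\CB_w$ lies in $\CG[w,w+c]$.

\noindent $(ii)$ If $w'\ge w+c$, then
$\CG[w,w']=\langle\CB_w,\CG[w+1,w']\rangle$.

\noindent $(iii)$ The restriction $\CG[w,w+c-1]\to\Db_T(Z\setminus N)$ is an
equivalence.
\end{proposition}

\begin{proof}
$(i)$ For $\CH=\pi^*(E\otimes\chi^w)$ the complex $i^*i_*\CH$ is an iterated
extension of the complexes $\CH\otimes\Lambda^p\CN^\vee[p]$, $0\le p\le c$. The
$p$-th one has weight $w+p$. This gives the claim about weights. By
lemma~\ref{top} the terms with $p>0$ have no morphisms, in any degree, to
$\CH'=\pi^*(E'\otimes\chi^w)$. By the same lemma
$\RHom(\CH,\CH')^T=\RHom(E,E')$. So the functor is fully faithful.

$(ii)$ Let $\CF\in\CG[w+1,w']$ and let $\CH$ be as above. Then
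$i^*\CF^\vee\otimes\CH$ has negative weights, so $\RHom(\CF,i_*\CH)^T=0$ by
lemma~\ref{top}. This is the semiorthogonality.

Now let $\CF\in\CG[w,w']$. Lemma~\ref{top}, applied to $i^*\CF^\vee$, and
adjunction give a morphism $\pi^*(\CF_w^\vee\otimes\chi^{-w})\to i^*\CF^\vee$.
Dualizing and using adjunction again we get
$$
\CF\longrightarrow i_*\pi^*(\CF_w\otimes\chi^w).
$$
On $F$ this morphism is an isomorphism in weight $w$. By $(i)$ its cone lies in
$\CG[w+1,w']$.

$(iii)$ Let $\CF,\CF'\in\CG[w,w+c-1]$. The local cohomology of
$\CF^\vee\otimes\CF'$ along $N$ has an exhaustive increasing filtration with
quotients
$$
i_*\big(i^*(\CF^\vee\otimes\CF')\otimes\det\CN\otimes
(\mathrm{Sym}^p\CN^\vee)^\vee\big)[-c],\qquad p\ge0.
$$
The complexes in the outer brackets have weights at most $(c-1)-c-p<0$. By
lemma~\ref{top} they have no invariant cohomology. Hence the restriction is
fully faithful.

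Every object of $\Db_T(Z\setminus N)$ extends to some $\CF\in\CG[w_1,w_2]$, and we
may take $w_1\le w$ and $w_2\ge w+c-1$. The objects of all the $\CB_j$ vanish on
$Z\setminus N$. So by $(ii)$ we can raise $w_1$ to $w$ without changing the
restriction. Applying the same procedure to $\CF^\vee$, we lower $w_2$ to
$w+c-1$.
\end{proof}

\begin{remark}\label{inverse}
Composing the action with $t\mapsto t^{-1}$, we see that $(iii)$ also holds when
$N\to F$ has weight $-1$ and $\CN|_F$ has weight $1$.
\end{remark}

\section{The Hankel variety}

From now on \emph{point} means geometric point, and cohomology groups attached
to a point are taken on the corresponding fiber of $C$.

\subsection{Notation}

For a point $\Gamma\subset U\oplus U^\vee$ of $G$ put
$$
z(\Gamma)=\dim(\Gamma\cap U^\vee),\qquad q(\Gamma)=\dim\pr_{U^\vee}(\Gamma).
$$
Then $z\le q$, with equality exactly at the fixed points. We have
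$$
\lim_{t\to0}t\Gamma=\pr_U(\Gamma)\oplus(\Gamma\cap U^\vee),\qquad
\lim_{t\to\infty}t\Gamma=(\Gamma\cap U)\oplus\pr_{U^\vee}(\Gamma).
$$
These limits have levels $z(\Gamma)$ and $q(\Gamma)$ respectively. The sets
$\{z\le n\}$ and $\{q\ge n\}$ are open.

The fixed locus of level $n$ is $G^0_n=\Gr(u-n,U)\times_S\Gr(n,U^\vee)$. The
strata $G_n^+=\{z=n\}$ and $G_n^-=\{q=n\}$ are vector bundles over it. Their
fibers over $(U',I)$ are
$$
\Hom(U',U^\vee/I)\quad\text{and}\quad\Hom(I,U/U'),
$$
of weights $1$ and $-1$ respectively.

Given a local basis of $U$, we say that a Pl\"ucker coordinate has level $j$ if
it involves $j$ basis vectors of $U^\vee$. Such a coordinate is multiplied by
$t^j$ under the action. The least level of a coordinate not vanishing at $\Gamma$
is $z(\Gamma)$, and the greatest is $q(\Gamma)$. There is a single coordinate
$p_0$ of level $0$. It is nonzero exactly on $G_0^+=\Hom(U,U^\vee)$, and
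$W\cap G_0^+=V$.

\subsection{Charts}\label{charts}

Fix $0\le n\le r$. For $D\in C_n$ the line bundle $A(-D)$ is nonspecial and
globally generated by \eqref{room}. So there is an exact sequence
$$
0\to U_D\to U\to A_D\to0,\qquad U_D=H^0(A(-D)),\quad A_D=H^0(A|_D).
$$
Let $I_D=A_D^\vee\subset U^\vee$ be the annihilator of $U_D$. Since $D$ is
Gorenstein, both $A_D$ and $I_D$ are invertible $\CO_D$-modules. The spaces
$$
\Phi_D=\Hom_{\CO_D}(I_D,A_D)
$$
therefore form a vector bundle $\Phi$ of rank $n$ on $C_n$. Put
$P_n=\Phi\times_SV$. This scheme is integral and smooth over $S$. Define
$\gamma_n:P_n\to G$ by
\begin{equation}\label{chart}
\gamma_n(D,\varphi,\xi)=
\big\{(x,\ h_\xi(x,\cdot)+\alpha)\ \big|\
x\in U,\ \alpha\in I_D,\ x|_D=\varphi(\alpha)\big\}.
\end{equation}
As $U\to A_D$ is surjective, these subspaces form a subbundle of rank $u$. The
morphism $\gamma_n$ is equivariant for the action
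$t\cdot(D,\varphi,\xi)=(D,t^{-1}\varphi,t\xi)$.

\begin{lemma}\label{dominant}
The morphism $\gamma_n$ maps $P_n$ dominantly to $W$.
\end{lemma}

\begin{proof}
On a dense open subset of $P_n$ the map $\varphi$ is invertible. There
$\varphi^{-1}$ is an element $\eta$ of
$$
\Hom_{\CO_D}(A_D,A_D^\vee)=H^0(A^2|_D)^\vee\subset V,
$$
and \eqref{chart} is the graph of $h_{\xi+\eta}$. Since $\xi$ is arbitrary, this
open subset maps onto $V$.
\end{proof}

\begin{lemma}\label{cells}
$(i)$ The map $D\mapsto\gamma_n(D,0,0)=U_D\oplus I_D$ identifies $C_n$ with a
closed subscheme $F_n\subset G_n^0$.

\noindent $(ii)$ The locus $\{\varphi=0\}$ is mapped linearly onto a subbundle
$N_n^+\subset G_n^+|_{F_n}$ of rank $v-2n$. Over $D$ this map is the restriction
$V\to H^0(A^2(-2D))^\vee$.

\noindent $(iii)$ The locus $\{\xi=0\}$ is mapped isomorphically onto a
subbundle $N_n^-\subset G_n^-|_{F_n}$ of rank $n$.
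\end{lemma}

\begin{proof}
$(i)$ The divisor $D$ is the base divisor of $U_D$, so the map is injective. The
differential of $D\mapsto U_D$ is, up to sign, the multiplication map
$H^0(\CO_D(D))\to\Hom(U_D,A_D)$. It is injective because $A(-D)$ is globally
generated. Finally, $C_n$ is proper over $S$.

$(ii)$ We have $U^\vee/I_D=U_D^\vee$. The point $\gamma_n(D,0,\xi)$ is the element
of $\Hom(U_D,U_D^\vee)$ given by the restriction of $h_\xi$ to $U_D$. By
\eqref{room} and corollary~\ref{mult} the products of elements of $U_D$ span
$H^0(A^2(-2D))$, which has dimension $v-2n$.

$(iii)$ The point $\gamma_n(D,\varphi,0)$ is the element $\varphi$ of
$\Hom(I_D,U/U_D)$.
\end{proof}

The next lemma shows that the charts for different $n$ fit together.

\begin{lemma}\label{match}
Let $\Gamma\in N_j^+$ and assume that $n:=q(\Gamma)\le r$. Then
$\Gamma\in N_n^-$.
\end{lemma}

\begin{proof}
Write $\Gamma=\gamma_j(D_1,0,\xi)$ and $B=A(-D_1)$. Then
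\begin{equation}\label{gamma}
\Gamma=\big\{(x,\lambda)\ \big|\ x\in H^0(B),\ \
\lambda(x')=\xi(xx')\ \text{for all}\ x'\in H^0(B)\big\}.
\end{equation}
The kernel of $h_\xi$ on $H^0(B)$ is $\Gamma\cap U$. It has dimension
$u-n\ge2g+3$, so the form has rank $n-j$. By lemma~\ref{hankel} the kernel equals
$H^0(B(-D_2))$ for an effective divisor $D_2$ of degree $n-j$. Moreover, the form
is induced by an $\CO_{D_2}$-linear isomorphism $\eta:J\to J^\vee$, where
$J=H^0(B|_{D_2})$.

Put $D=D_1+D_2$. Then $J=\Ker(A_D\to A_{D_1})$. Let $\varphi\in\Phi_D$ be the
composition
$$
I_D=A_D^\vee\longrightarrow J^\vee\stackrel{\eta^{-1}}{\longrightarrow}J
\longrightarrow A_D .
$$
Every $\lambda$ occurring in \eqref{gamma} vanishes on $H^0(B(-D_2))=U_D$, so it
lies in $I_D$. For $\lambda\in I_D$ the conditions in \eqref{gamma} say exactly
that $x|_D=\varphi(\lambda)$. Thus $\Gamma=\gamma_n(D,\varphi,0)$.
\end{proof}

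\subsection{Smoothness}\label{smoothness}

Let $\nu:\TW\to W$ be the normalization. It is finite because $S$ is excellent,
and the action of $T$ lifts to it. We regard $z$ and $q$ as functions on $\TW$
too. Since $P_n$ is normal, lemma~\ref{dominant} gives equivariant lifts
$\tg_n:P_n\to\TW$ for $n\le r$. Let $\TF_n$ be the set of points $\tg_n(D,0,0)$.

Fix a point $D\in C_n$. After shrinking $S$, choose a basis of $V$. Some part of
it maps to a basis of $H^0(A^2(-2D))^\vee$. Let $V'\subset V$ be the subbundle
spanned by this part. We call $P'=\Phi\times_SV'$ a \emph{slice} at $D$.

\begin{lemma}\label{etale}
At the point $(D,0,0)$ the morphism $P'\to G$ is unramified and the morphism
$P'\to\TW$ is \'etale.
\end{lemma}

\begin{proof}
The relative tangent space of $P'$ at this point is
$T_DC_n\oplus\Phi_D\oplus V'$. The three summands have the distinct weights
$0,-1,1$, and the differential of $\gamma_n$ is injective on each of them by
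lemma~\ref{cells}. So $P'\to G$ is unramified near the point, and hence so is
$P'\to\TW$.

The scheme $P'$ is integral and smooth over $S$ of relative dimension
$n+n+(v-2n)=v$. This is also the dimension of the generic fiber of $\TW$. Hence
$P'\to\TW$ is dominant. A dominant unramified morphism from an integral scheme
to a normal integral scheme is \'etale \cite[I, 9.5]{SGA}.
\end{proof}

\begin{lemma}\label{attract}
Let $w$ be a point of $\TW$ with $\lim_{t\to0}tw\in\TF_n$. Then
$\nu(w)\in N_n^+$. Two such points with the same image under $\nu$ coincide.
\end{lemma}

\begin{proof}
Let the limit be $\tg_n(D,0,0)$, and let $P'$ be a slice at $D$. Consider the
equivariant map $\Aff^1\to\TW$ extending $t\mapsto tw$. By lemma~\ref{etale}, its
restriction to each infinitesimal neighbourhood of $0$ has a unique lift to $P'$
centred at $(D,0,0)$. By uniqueness the lifts are compatible and equivariant.
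Comparing weights, we see that they have the form $t\mapsto(D,0,t\xi)$ for a
single $\xi\in V'$. So the maps $t\mapsto tw$ and $t\mapsto\tg_n(D,0,t\xi)$
agree to all orders at $0$, and therefore coincide. Thus $w=\tg_n(D,0,\xi)$ and
$\nu(w)\in N_n^+$.

By lemma~\ref{cells} the points $(D',0,\xi')\in P_n$ lying over $\nu(w)$ form an
affine space. The morphism $\tg_n$ maps it into a finite fiber of $\nu$, hence to
one point.
\end{proof}

\begin{lemma}\label{repel}
Let $w\in\TW$ be a fixed point of level $n>0$. Then $w=\lim_{t\to\infty}tw_1$
for some point $w_1\in\TW$ which is not fixed.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine and $U$ is trivial. Let $p$ be a Pl\"ucker
coordinate of level $n$ which does not vanish at $w$, and let $\Spec R$ be the
open subset $\{p\ne0\}$ of $\TW$. The ring $R$ is a domain. It is graded by the
submodules $R_j$ of functions satisfying $\psi(tw')=t^{-j}\psi(w')$.

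The function $p_0/p$ is a nonzero element of $R_n$. Hence the projective
morphism $\Proj\bigoplus_{j\ge0}R_j\to\Spec R_0$ is dominant, and so it is
surjective. Therefore there are a function $\psi\in R_j$ with $j>0$ and a point
$w_1\in\Spec R$ such that $\psi(w_1)\ne0$ and all functions in $R_0$ take the
same values at $w_1$ and at $w$.

Let $\psi'\in R_{-l}$ with $l>0$. The function $\psi^l\psi'^{\,j}$ lies in $R_0$
and vanishes at the fixed point $w$. So $\psi'(w_1)=0$. Thus all functions of
negative degree vanish at $w_1$, and this means that $tw_1\to w$ as
$t\to\infty$. The point $w_1$ is not fixed because $\psi(w_1)\neq0$.
\end{proof}

\begin{lemma}\label{fixed}
For $n\le r$, every fixed point $w\in\TW$ of level $n$ lies in $\TF_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ is clear, since $W\cap G_0^+=V$ is
normal. Let $n>0$ and take $w_1$ as in lemma~\ref{repel}. Since $\nu$ is finite,
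$\nu(w_1)$ is not fixed. Hence $j:=z(w_1)<q(w_1)=n$.

By induction $\lim_{t\to0}tw_1\in\TF_j$, so $\nu(w_1)\in N_j^+$ by
lemma~\ref{attract}. By lemma~\ref{match} we have
$\nu(w_1)=\gamma_n(D,\varphi,0)$ for some $D$ and $\varphi$. Put
$w_2=\tg_n(D,\varphi,0)$. Then $\nu(w_2)=\nu(w_1)$. In particular $z(w_2)=j$, so
$\lim_{t\to0}tw_2\in\TF_j$ by induction. Lemma~\ref{attract} gives $w_1=w_2$.
Therefore
$$
w=\lim_{t\to\infty}\tg_n(D,t^{-1}\varphi,0)=\tg_n(D,0,0).\qedhere
$$
\end{proof}

\begin{theorem}\label{smooth}
The open subscheme $W^\circ=W\cap\{z\le r\}$ is smooth over $S$ of relative
dimension $v$. For $n\le r$ we have, as sets,
$$
W\cap\{z=n\}=N_n^+,\qquad W\cap\{q=n\}=N_n^-,
$$
and the normal bundle of $F_n$ in $W^\circ$ is $N_n^+\oplus N_n^-$.
\end{theorem}

\begin{proof}
Let $w\in\TW$ have $z(w)=n\le r$. By lemma~\ref{fixed} its limit at $0$ lies in
$\TF_n$. So lemma~\ref{attract} gives the first equality, and shows that $\nu$ is
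injective on points over $W^\circ$. The second equality follows from the first
and lemma~\ref{match}.

Consider the locus in $\TW$ where $\TW\to S$ is smooth and $\TW\to G$ is
unramified. It is open and invariant, and by lemma~\ref{etale} it contains all
the $\TF_n$. Hence it contains every point whose limit lies in some $\TF_n$,
that is, all of $\nu^{-1}(W^\circ)$. Thus over $W^\circ$ the morphism $\nu$ is
finite, unramified and injective on geometric points, so it is a closed
embedding. It is surjective and $W^\circ$ is reduced, so it is an isomorphism.
The normal bundle is read off from lemma~\ref{etale}.
\end{proof}

\begin{remark}\label{fibers}
The stratum $N_n^+$ has relative dimension $v-n$. So each geometric fiber of
$W^\circ$ is smooth and contains the fiber of $V$ as a dense open subset. It is
therefore the variety $W^\circ$ attached to the corresponding fiber of $(C,A)$.
\end{remark}

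\section{Semiorthogonal decompositions}

Put $Y=W^\circ\times\Aff^\eps$. It is smooth over $S$ of relative dimension $m$.
We write $y$ for the second component of a point of $Y$, so that $y=0$ when
$\eps=0$. We regard $F_n$ and $N_n^-$ as subschemes of $\{y=0\}$. By
theorem~\ref{smooth} the normal bundle of $F_n$ in $Y$ has
\begin{equation}\label{weights}
\text{weight $1$ with multiplicity $m-2n$,}\qquad
\text{weight $-1$ with multiplicity $n$.}
\end{equation}
For $0\le n\le r$ consider the invariant open subschemes
$$
Y_n=\{z\le n\}\setminus\{q\le n,\ y=0\},\qquad
Z_n=\{z\le n\}\setminus\{q\le n-1,\ y=0\}
$$
of $Y$. Note that $Y_0$ is the complement of the zero section in
$V\oplus\CO^\eps$.

\subsection{The anticanonical quotient}\label{quotient}

\begin{lemma}\label{git}
The $\CL$-semistable locus of $W\times\Aff^\eps$ is $Y_r$, and $Y_r\to X$ is a
$T$-torsor. The scheme $X$ is smooth and projective over $S$ of relative
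dimension $m-1$.
\end{lemma}

\begin{proof}
For large $l$ the invariant sections of $\CL^l$ are spanned, locally on $S$, by
the products of $3l$ Pl\"ucker coordinates and a power of $y$ in which the
levels and the exponent of $y$ add up to $ml$. Some such product is nonzero at a
given point if and only if
$$
z\le m/3\qquad\text{and}\qquad(q\ge m/3\ \text{ or }\ y\ne0).
$$
By (C.2) we have $r<m/3<r+1$, so this condition defines $Y_r$.

A point of $Y_r$ with $z=n$ is a nonzero vector of the weight $1$ vector bundle
$N_n^+\times\Aff^\eps$. So its scheme-theoretic stabilizer is trivial. Hence the
good quotient $Y_r\to X$ is a torsor, and $X$ is smooth of relative dimension
$m-1$. It is projective over $S$ because $W$ is projective and $\Aff^\eps$ has no
nonconstant invariant functions.
\end{proof}

\begin{proposition}\label{fano}
The geometric fibers of $X$ are Fano varieties of Picard number $2$.
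\end{proposition}

\begin{proof}
We pass to a geometric fiber and keep the notation. The variety $Y$ is smooth and
irreducible by remark~\ref{fibers}. The complement of the affine space
$V\times\Aff^\eps$ in it is the union of the strata $N_n^+\times\Aff^\eps$,
$1\le n\le r$. These are irreducible of codimension $n$, so the complement
contains exactly one prime divisor $E$. Hence the equivariant Picard group
$\Pic^T(Y)$ is generated by $\chi$ and $\CO(E)$. The divisor of the invariant
section $p_0$ of $\CO(1)$ is a positive multiple of $E$. So $\chi$ and $\CO(1)$
span $\Pic^T(Y)\otimes\QQ$.

On $F_n$ the line bundle $\CO(1)$ has weight $-n$, and $\chi$ has weight $1$.
It follows that these two classes form a basis, and that a class in
$\Pic^T(Y)\otimes\QQ$ is determined by its weights on $F_0$ and $F_1$. By
\eqref{weights} the weight of $\omega_Y^{-1}$ on $F_n$ is $m-3n$. This is also
the weight of $\CL$. Thus
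$$
\omega_Y^{-1}=\CL\quad\text{in}\quad\Pic^T(Y)\otimes\QQ .
$$
Under the torsor $Y_r\to X$ the bundle $\omega_Y^{-1}$ descends to
$\omega_X^{-1}$. The bundle $\CL$ descends to an ample line bundle by the
construction of $X$. So $X$ is Fano.

The complement of $Y_r$ in $Y$ is the union of the $N_n^-$ with $n\le r$. These
have codimension $m-2n\ge2$. Hence $\Pic(X)=\Pic^T(Y_r)=\Pic^T(Y)$ has rank $2$.
\end{proof}

\subsection{Crossing a level}\label{crossing}

\begin{proposition}\label{cross}
For $1\le n\le r$ there is a semiorthogonal decomposition
$$
\Db_T(Y_n)=\big\langle\underbrace{\Db(C_n),\dots,\Db(C_n)}_{m-3n},\
\Db_T(Y_{n-1})\big\rangle .
$$
\end{proposition}

\begin{proof}
By theorem~\ref{smooth} the subschemes $N_n^+\times\Aff^\eps=\{z=n\}$ and
$N_n^-=\{q=n,\ y=0\}$ are contained in $Z_n$ and closed in it. Their complements
in $Z_n$ are $Y_{n-1}$ and $Y_n$ respectively. Both are vector bundles over
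$F_n\cong C_n$. By \eqref{weights} the first satisfies the assumptions of
section~2 with $c=n$, and the second satisfies those of remark~\ref{inverse} with
$c=m-2n$. The subcategories $\CG[w,w']\subset\Db_T(Z_n)$ depend only on $F_n$, so
they are the same in both cases.

Remark~\ref{inverse}, applied to $N_n^-$, gives
$\Db_T(Y_n)\cong\CG[0,m-2n-1]$. Now apply proposition~\ref{window}$(ii)$ to
$N_n^+\times\Aff^\eps$, with $w'=m-2n-1$ and $w=0,\dots,m-3n-1$. We obtain
$$
\CG[0,m-2n-1]=\big\langle\CB_0,\dots,\CB_{m-3n-1},\ \CG[m-3n,m-2n-1]\big\rangle .
$$
By proposition~\ref{window}$(i)$ each $\CB_w$ is equivalent to $\Db(C_n)$. The
last interval consists of $n$ integers, so by proposition~\ref{window}$(iii)$ the
last component is equivalent to $\Db_T(Y_{n-1})$.
\end{proof}

\subsection{Proof of the main theorem}

We have $Y_r/T=X$ and $Y_0/T=\PP_S(V\oplus\CO^\eps)$. These schemes share the
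dense open subset $(Y_0\cap Y_r)/T$. Together with lemma~\ref{git} and
proposition~\ref{fano} this proves part 1) of theorem~\ref{main}.

By the projective bundle formula, $\Db_T(Y_0)$ has a semiorthogonal
decomposition into $m$ copies of $\Db(S)$. Since $\Db_T(Y_r)=\Db(X)$, part 2)
follows from proposition~\ref{cross} applied for $n=1,\dots,r$. \qed

\section{Examples}

\subsection{Curves over a field}

We prove theorem~\ref{intro}. Let $S=\Spec k$, and let $A_0$ be a line bundle of
degree $a_0>0$ on $C$. Given $n$, take for $A$ a power of $A_0$ so large that
(C.1) holds and $r\ge n$. By theorem~\ref{main} the variety $X$ is a $k$-rational
Fano host of $C_n$, of geometric Picard number $2$.

Given $d$, choose $n\ge 2g$ congruent to $d$ modulo $a_0$. Then
$\Pic^d_{C/k}\cong\Pic^n_{C/k}$. The Abel map $\rho:C_n\to\Pic^n_{C/k}$ is
\'etale locally a projective bundle, so $R\rho_*\CO=\CO$ and $\rho^*$ is fully
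faithful. Hence a host of $C_n$ is also a host of $\Pic^d_{C/k}$.

\subsection{Genus one}

Let $C$ be a torsor under an elliptic curve over $k$, with a line bundle of
degree $a\ge13$. We get a host of dimension $2a-1$ if $3\nmid a$, and of
dimension $2a$ if $3\mid a$. If the index of $C$ is divisible by $3$, then $v=2a$
is divisible by $3$ for every choice of $A$. The anticanonical quotient of $W$
itself then has strictly semistable points, which is why the factor $\Aff^1$ is
needed.

\subsection{Good reduction}

Let $g\ge2$. For any family $C\to S$ the line bundle $A=\omega_{C/S}^{11}$ has
degree $22(g-1)\ge8g+5$. Then $m=43(g-1)+\eps$, and we take $\eps=1$ if
$g\equiv1\pmod3$ and $\eps=0$ otherwise.

Let $C$ be a curve of genus $g$ over a number field $K$, and let
$S\subset\Spec\CO_K$ be the open set where it has good reduction.
Theorem~\ref{main}, applied to the smooth model, gives a smooth Fano scheme over
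$S$. By remark~\ref{fibers} its fibers are the varieties $X$ attached to the
fibers of the model. So its generic fiber hosts $C$, and its closed fibers host
the reductions of $C$.

\subsection{The universal curve}

With the same $A$ and $\eps$, the formation of $W$ and $X$ involves no further
choices and commutes with \'etale base change. The stack $\mathcal{M}_g$ is smooth
over $\ZZ$, so its connected affine \'etale charts satisfy (D.1). The hosts over
these charts glue to a smooth family of Fano varieties of dimension
$43(g-1)+\eps-1$ over $\mathcal{M}_g$. Its fiber over any curve $C$, over any
field, is a Fano host of $C$ on which the automorphism group of $C$ acts.

\section*{Appendix A. Hankel forms with a large kernel}
\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

Here $C$ is a curve of genus $g$ over an algebraically closed field. The lemma
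below is a form of the determinantal description of secant varieties
\cite{EKS,R}, and its first step is a weak version of Green's $H^0$-lemma
\cite{G}. We give a proof that is valid in every characteristic.

\begin{lemma}\label{hankel}
Let $B$ be a line bundle on $C$ and let $\xi\in H^0(B^2)^\vee$. Suppose that the
kernel $K\subset H^0(B)$ of the form $h_\xi(x,x')=\xi(xx')$ has dimension at
least $2g+2$. Let $D$ be the base divisor of $K$. Then $K=H^0(B(-D))$, the rank
of $h_\xi$ is $\deg D$, and $h_\xi$ is induced by an $\CO_D$-linear isomorphism
$H^0(B|_D)\to H^0(B|_D)^\vee$.
\end{lemma}

\begin{proof}
Define a vector bundle $M$ by the exact sequence
$$
0\to M\to K\otimes\CO_C\to B(-D)\to0 .
$$
It has rank at least $2g+1$, and $H^0(M)=0$. We claim that $H^1(M\otimes B)=0$.

If not, Serre duality gives a nonzero map $M\to\omega_C\otimes B^{-1}$. Its kernel
$M'$ has rank $e\ge2g$, and
$$
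\deg M'\ge(\deg D-\deg B)-(2g-2-\deg B)\ge2-2g .
$$
Since $M'\subset K\otimes\CO_C$, some coordinate projection embeds $M'$ into
$\CO_C^{e}$. The cokernel is a torsion sheaf of length $-\deg M'\le2g-2$. As
$H^0(M')=0$, the space $H^0(\CO_C^e)$ injects into the sections of this cokernel.
So $e\le2g-2$, a contradiction.

By the claim, the multiplication $K\otimes H^0(B)\to H^0(B^2(-D))$ is
surjective. Hence $\xi$ vanishes on $H^0(B^2(-D))$. It follows that
$H^0(B(-D))\subset K$, and so the two spaces are equal.

The line bundle $B(-D)$ has more than $g$ independent sections, so it is
nonspecial. Since $B$ is effective, $B^2(-D)$ is nonspecial too. Therefore
$H^0(B)/K=H^0(B|_D)$, and $\xi$ comes from a functional on $H^0(B^2|_D)$. This
functional defines an $\CO_D$-linear map $H^0(B|_D)\to H^0(B|_D)^\vee$ inducing
$h_\xi$. It is an isomorphism because $K$ is the whole kernel of $h_\xi$.
\end{proof}

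\begin{corollary}\label{mult}
If $h^0(B)\ge2g+2$, then $H^0(B)\otimes H^0(B)\to H^0(B^2)$ is surjective.
\end{corollary}

\begin{proof}
If $\xi$ vanishes on the image, then $h_\xi=0$. So $D=0$ in lemma~\ref{hankel},
and the proof of the lemma shows that $\xi=0$.
\end{proof}

\begin{thebibliography}{KKLL}

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero, L.~Katzarkov,
\emph{Variation of geometric invariant theory quotients and derived categories},
J. Reine Angew. Math. 746 (2019).

\bibitem[BM]{BM} P.~Belmans, S.~Mukhopadhyay,
\emph{Admissible subcategories in derived categories of moduli of vector bundles
on curves}, Adv. Math. 351 (2019).

\bibitem[BBF]{BBF} M.~Bernardara, M.~Bolognesi, D.~Faenzi,
\emph{Homological projective duality for determinantal varieties},
Adv. Math. 296 (2016).

\bibitem[Be]{Be} A.~Bertram,
\emph{Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of
curves in projective space}, J. Differential Geom. 35 (1992).

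\bibitem[BO]{BO} A.~Bondal, D.~Orlov,
\emph{Semiorthogonal decomposition for algebraic varieties},
arXiv:alg-geom/9506012.

\bibitem[EKS]{EKS} D.~Eisenbud, J.~Koh, M.~Stillman,
\emph{Determinantal equations for curves of high degree},
Amer. J. Math. 110 (1988).

\bibitem[FK]{FK} A.~Fonarev, A.~Kuznetsov,
\emph{Derived categories of curves as components of Fano manifolds},
J. Lond. Math. Soc. 97 (2018).

\bibitem[G]{G} M.~Green,
\emph{Koszul cohomology and the geometry of projective varieties},
J. Differential Geom. 19 (1984).

\bibitem[SGA1]{SGA} A.~Grothendieck,
\emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. 224, Springer, 1971.

\bibitem[HL]{HL} D.~Halpern-Leistner,
\emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[KKLL]{KKLL} Y.-H.~Kiem, I.-K.~Kim, H.~Lee, K.-S.~Lee,
\emph{All complete intersection varieties are Fano visitors},
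Adv. Math. 311 (2017).

\bibitem[LM]{LM} K.-S.~Lee, H.-B.~Moon,
\emph{Derived category and ACM bundles of moduli space of vector bundles on a
curve}, Forum Math. Sigma 11 (2023).

\bibitem[N]{N} M.~S.~Narasimhan,
\emph{Derived categories of moduli spaces of vector bundles on curves},
J. Geom. Phys. 122 (2017); part II in: Geometry, Algebra, Number Theory, and
Their Information Technology Applications, Springer, 2018.

\bibitem[R]{R} M.~S.~Ravi,
\emph{Determinantal equations for secant varieties of curves},
Comm. Algebra 22 (1994).

\bibitem[Se]{Se} E.~Segal,
\emph{Equivalences between GIT quotients of Landau--Ginzburg B-models},
Comm. Math. Phys. 304 (2011).

\bibitem[TT]{TT} J.~Tevelev, S.~Torres,
\emph{The BGMN conjecture via stable pairs}, Duke Math. J. 173 (2024).

\bibitem[Th1]{Th1} M.~Thaddeus,
\emph{Stable pairs, linear systems and the Verlinde formula},
Invent. Math. 117 (1994).

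\bibitem[Th2]{Th2} M.~Thaddeus,
\emph{Complete collineations revisited}, Math. Ann. 315 (1999).

\bibitem[Tu]{Tu} F.~Tufo,
\emph{On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

\end{thebibliography}

\end{document}
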